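# A short proof of the induced Ramsey bound for bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carenini proved that every $n$-vertex graph of maximum degree $\Delta$ has $r$-colour induced Ramsey number at most $Cn^{\Delta+2}(\log n)^A$. We give a short, self-contained proof that also removes the logarithm. It consists of one greedy embedding into an explicit graph, and uses only Ramsey's theorem and polynomial interpolation. A small modification improves the bound to $Cn^{\Delta+1}$.

## 1. Introduction

The induced Ramsey number $r_{\rm ind}(H;r)$ is the least order of a graph $\Gamma$ such that every $r$-colouring of $E(\Gamma)$ contains a monochromatic copy of $H$ that is induced in $\Gamma$.

Let $H$ have $n$ vertices and maximum degree at most $\Delta$. For two colours, Łuczak and Rödl [7] proved a bound polynomial in $n$, and Fox and Sudakov [5] reduced the exponent to $O(\Delta\log\Delta)$. Conlon, Fox and Zhao [3] obtained $Cn^{2\Delta+8}$. To my knowledge, the best previous bound is Carenini's [2, Theorem 1.1]:
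$$r_{\rm ind}(H;r)\le Cn^{\Delta+2}(\log n)^A,$$
where $A$ and $C$ depend only on $\Delta$ and $r$. Its proof uses the sparse regularity lemma, one-sided and two-sided regularity inheritance in random graphs, a potential function, and Haxell's independent transversal theorem. We prove the following stronger statement without these tools.

**Theorem 1.** *For all $\Delta,r\ge2$ there is a constant $C$ such that, for every $n\ge1$, some graph $\Gamma$ on at most $Cn^{\Delta+2}$ vertices has the following property. In every $r$-colouring of $E(\Gamma)$, one colour contains a copy, induced in $\Gamma$, of every $n$-vertex graph of maximum degree at most $\Delta$.*

The proof occupies Sections 2–4. Section 5, which is not needed for Theorem 1, improves the exponent.

**Theorem 2.** *Theorem 1 holds with $Cn^{\Delta+1}$ in place of $Cn^{\Delta+2}$.*

**The idea.** Suppose we are embedding a graph greedily in red and are about to embed a vertex $a$. Suppose also that some earlier vertex $a^-$ is adjacent to all earlier neighbours of $a$. Then the image of $a^-$ lies in the common red neighbourhood from which the image of $a$ must be chosen. Configurations in which this neighbourhood is small are therefore rare, because they leave few choices for $a^-$. We enlarge $H$ to a graph that begins with a $(\Delta+1)$-clique and in which every later vertex has such a stand-in. Ramsey's theorem supplies many monochromatic images for the clique.

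**Credit.** The observation above, and the device of counting bad completions during a greedy embedding, come from dependent random choice [6]. The closest argument is that of Draganić and Sudakov [4], who find non-induced copies in graphs with many cliques of order $4\Delta$. They too embed maximal independent sets into common neighbourhoods of the tails of an ordered clique, use that the next clique vertex is always a candidate, and count backwards.

In a host of density about $1/n$, however, each extra prescribed neighbour costs a factor $n$. The main new ingredient here is to embed the earlier vertices again in every round, so that no count involves more than $\Delta+1$ prescribed neighbours. The adjacency rule of our host is the one underlying Blom's key distribution scheme [1].

Throughout, $k=\Delta+1$, $R$ is the $r$-colour Ramsey number of $K_k$, and $\alpha=1/(rR^k)$.

## 2. The host

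Let $q$ be a power of $2$, and let $L\subseteq\mathbb F_q$ be a set of $m\ge R$ *labels*. For Theorem 1 we will take $L=\mathbb F_q$.

The vertices of $\Gamma$ are the pairs $(s,f)$, where $s\in L$ and $f$ is a polynomial over $\mathbb F_q$ of degree less than $k$. There are $N=mq^k$ of them. Adjacency is defined by
$$(s,f)\sim(s',f')\iff s\ne s'\ \text{ and }\ f(s')=f'(s).$$

**Lemma 3.**

(a) *For $0\le i\le k$, any $i$ vertices with distinct labels have at most $q^{k-i}$ common neighbours with any given label, and so at most $Nq^{-i}$ common neighbours in all.*

(b) *In every $r$-colouring of $E(\Gamma)$, some colour contains at least $\alpha N^kq^{-\binom k2}$ copies of $K_k$.*

*Proof.* (a) Once $s$ is fixed, requiring $(s,f)$ to be a common neighbour prescribes $f$ at $i$ distinct points. By interpolation, this leaves $q^{k-i}$ polynomials.

(b) There are $q^{\binom{k+1}2}$ symmetric polynomials $F(Y,Z)$ of degree less than $k$ in each variable. Each gives an $m$-clique $\{(s,F(s,Z)):s\in L\}$. Any $k$ vertices of this clique determine $F$ by interpolation, so no $k$-clique lies in two of these $m$-cliques.

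Every $R$ vertices of an $m$-clique contain a monochromatic $k$-clique. By double counting, each $m$-clique contains at least $\binom mk/\binom Rk\ge(m/R)^k$ monochromatic $k$-cliques. Their total number is therefore at least
$$q^{\binom{k+1}2}(m/R)^k=R^{-k}N^kq^{-\binom k2}.$$
Take the most frequent colour. ∎

## 3. Enlarging the target graph

Let $H$ have $n$ vertices and maximum degree at most $k-1$. Put $H_k=H$. For $j=k,\dots,1$, choose a maximal independent set $I_j$ of $H_j$ and put $H_{j-1}=H_j-I_j$. Every vertex of $H_{j-1}$ has a neighbour in $I_j$, so by induction
$$\text{all degrees in } H_j \text{ are at most } j-1. \tag{1}$$
In particular $H_0$ is empty, and $V(H_j)=I_1\cup\dots\cup I_j$.

We build a graph $J$ one vertex at a time. Start with a clique $X=\{x_1,\dots,x_k\}$ of *roots*. In *round* $j=1,\dots,k$, go through the vertices of $H_j$: first those of $I_j$, then those of $I_{j-1}$, and so on down to $I_1$. For each such vertex $v$, create a new *copy* $v^j$ and join it to

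- the roots $x_{j+1},\dots,x_k$, and
- the latest copy of each neighbour of $v$ in $H_j$.

These latest copies exist and come from round $j-1$ or $j$. Indeed, a neighbour in $I_j$ has already been copied in this round, and every other neighbour was copied in round $j-1$.

The copies made in round $j$ induce a graph isomorphic to $H_j$. Thus $H$ is an induced subgraph of $J$, and $J$ has at most $k(n+1)$ vertices.

For a copy $a=v^j$, let $P(a)$ be its set of *parents*, the vertices to which it was joined when it was created. By (1),
$$|P(a)|\le(k-j)+(j-1)=k-1.$$
Define the *stand-in* of $a$ by
$$a^-=\begin{cases}x_j&\text{if }v\in I_j,\\ v^{j-1}&\text{otherwise.}\end{cases}$$

**Lemma 4.** *Let $a$ be a copy.*

(a) *The stand-in $a^-$ is adjacent to every vertex of $P(a)$.*

(b) *The vertices created before $a$ can be listed, beginning with $P(a)$ and then $a^-$, so that each has at most $k$ neighbours earlier in the list.*

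*Proof.* Let $a=v^j$.

(a) If $v\in I_j$, the parents of $a$ are $x_{j+1},\dots,x_k$ and some copies from round $j-1$. All of these are adjacent to $x_j$.

Otherwise $a^-=v^{j-1}$, which is adjacent to $x_{j+1},\dots,x_k$. It is adjacent to each parent $u^{j-1}$, because $uv$ is then an edge of $H_{j-1}$. It is adjacent to each parent $u^j$, because it was the latest copy of $v$ when $u^j$ was created.

(b) Consider $J$ just before $a$ is created. List $P(a)$, then $a^-$, then the remaining roots by decreasing index, and finally the remaining copies from newest to oldest. Put $Q=P(a)\cup\{a^-\}$. Every copy in $Q$ comes from round $j-1$ or $j$ and is the latest copy of its vertex.

The set $Q\cup\{x_j\}$ contains $x_j,\dots,x_k$ and is an initial segment of length at most $k+1$. So its members satisfy the claim. A root $x_i$ with $i<j$ is adjacent to no copy in $Q$, so its neighbours earlier in the list are all roots.

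Now let $w^i$ be a copy outside $Q$. It is adjacent to $k-i$ roots. Its other neighbours are copies of neighbours $u$ of $w$ in $H_{i+1}$, where $H_{k+1}=H$. By (1) there are at most $i$ such vertices $u$. It suffices to show that each contributes at most one neighbour listed before $w^i$.

From the creation of $w^i$ onwards, copies of $u$ and $w$ are created alternately. Hence $w^i$ is adjacent to at most two copies of $u$: an older one, which is its parent, and a newer one. If the older one is listed before $w^i$, then it belongs to $Q$. In that case it is the latest copy of $u$, and the newer one does not yet exist. ∎

The copies of one set $I_i$ made in one round form a *stage*. Number the $T=\binom{k+1}2$ stages $1,\dots,T$ in order of creation, and let $t(a)$ be the stage of a copy $a$.

Let $S_a$ be the smallest set that contains $X\cup P(a)\cup\{a^-\}$ and contains the parents of each of its copies. Passing from a copy to a non-root parent or stand-in lowers the stage and moves a distance of at most one in $H$. So, for $a=v^j$, every copy in $S_a$ has stage less than $t(a)$ and is a copy of a vertex within distance $T$ of $v$.

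Since $H$ has bounded degree, there is an integer $D$, depending only on $k$, such that:

- every set $S_a$ has at most $D$ elements;
- every copy lies in at most $D$ of the sets $S_a$;
- the copies have at most $D$ different *shapes*.

Here the shape of $a$ consists of $t(a)$ and the isomorphism type of $J[S_a]$ with the set $P(a)$ and each individual root marked. The number of shapes is bounded because the sets $S_a$ have bounded size.

## 4. Proof of Theorem 1

Define decreasing constants, depending only on $\Delta$ and $r$, by
$$\delta_0=1,\qquad \delta_t=\frac{\alpha}{2D}\Big(\frac{\delta_{t-1}}{2D}\Big)^{D}\quad(1\le t\le T).$$
Let $q$ be the least power of $2$ with $q\ge4k(n+1)/\delta_T$, and take $L=\mathbb F_q$. Then $q\ge1/\alpha\ge R$, and $\Gamma$ has $N=q^{k+1}\le Cn^{\Delta+2}$ vertices.

Given a colouring of $E(\Gamma)$, call the colour supplied by Lemma 3(b) *red*. Given $H$, construct $J$ as above. It suffices to find an induced copy of $J$ in $\Gamma$ with all edges red.

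### Bad maps are rare

For a copy $a$, put $N_a=Nq^{-|P(a)|}$. Let $B_a$ be the set of maps $\psi:S_a\to V(\Gamma)$ such that

- distinct vertices receive distinct labels, and edges of $J$ go to red edges, but
- $\psi(P(a))$ has fewer than $\delta_{t(a)}N_a$ common red neighbours.

We count these maps by choosing their values in the order given by Lemma 4(b), restricted to $S_a$. A vertex with $i$ earlier neighbours has $i\le k$, so by Lemma 3(a) it has at most $Nq^{-i}$ possible images.

For $a^-$ we can do better. By Lemma 4(a), its earlier neighbours are exactly $P(a)$. Its image must be a common red neighbour of $\psi(P(a))$, so there are fewer than $\delta_{t(a)}Nq^{-|P(a)|}$ choices. Therefore
$$|B_a|\le\delta_{t(a)}N^{|S_a|}q^{-e(J[S_a])}
=\delta_{t(a)}\,N^kq^{-\binom k2}\prod_{c\in S_a\setminus X}N_c. \tag{2}$$
The equality holds because $S_a$ contains $X$ and the parents of each of its copies.

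### The greedy embedding

We use the following averaging fact.

> $(*)$ Given at most $D$ non-negative functions on a non-empty finite set, there is a point at which each is at most $D$ times its average.

To prove it, ignore the zero functions, divide each of the others by its average, and take a point where the resulting sum is at most $D$.

We define $\phi:V(J)\to V(\Gamma)$ in order of creation. At all times, the embedded vertices will have distinct labels, and $\phi$ will send edges to red edges and non-edges to non-edges of $\Gamma$.

For a copy $b$, let $W_b$ be the number of maps in $B_b$ that agree with $\phi$ on the embedded part of $S_b$. We also maintain, for every copy $b$,
$$W_b\le\frac{D\,\delta_{t(b)}}{\alpha}
\prod_{\substack{c\in S_b\setminus X\\ c\text{ embedded}}}\frac{2D}{\delta_{t(c)}}
\prod_{\substack{c\in S_b\setminus X\\ c\text{ not embedded}}}N_c. \tag{3}$$

**Embedding the roots.** There are at least $\alpha N^kq^{-\binom k2}$ ways to map $X$ onto a red $k$-clique. Regard $W_b$ as a function of this choice. By (2), its average is at most
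$$\alpha^{-1}\delta_{t(b)}\prod_{c\in S_b\setminus X}N_c.$$
The function depends only on the shape of $b$, so there are at most $D$ different functions. By $(*)$, some choice satisfies (3) for every $b$.

**Embedding a copy.** Let $a$ be the next copy, and put $t=t(a)$. All of $S_a$ is already embedded, and its copies have stage less than $t$. So (3) gives
$$W_a\le\frac{D\delta_t}{\alpha}\Big(\frac{2D}{\delta_{t-1}}\Big)^D=\frac12.$$
Thus $W_a=0$, which means that $\phi|_{S_a}\notin B_a$. Hence $\phi(P(a))$ has at least $\delta_tN_a$ common red neighbours. Call them *candidates*.

Discard every candidate that has a label already used, or that is adjacent in $\Gamma$ to the image of an embedded vertex outside $P(a)$. Since $|P(a)|+1\le k$, Lemma 3(a) shows that each embedded vertex causes at most $N_a/q$ discards of each kind. The total is at most
$$2k(n+1)N_a/q\le\delta_TN_a/2.$$
So a set $A$ of at least $\delta_tN_a/2$ candidates remains. Any choice of $\phi(a)\in A$ keeps the embedding red and induced, with distinct labels.

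The choice of $\phi(a)$ affects $W_b$ only when $a\in S_b$, which holds for at most $D$ copies $b$. For such $b$, each map currently counted by $W_b$ survives for at most one choice of $\phi(a)$. So the new value of $W_b$, averaged over $A$, is at most $W_b/|A|$. By $(*)$, some choice multiplies each of these numbers $W_b$ by at most
$$\frac{D}{|A|}\le\frac{2D}{\delta_tN_a}.$$
This preserves (3).

The process therefore embeds all of $J$. In particular it gives a red copy of $H$ that is induced in $\Gamma$. ∎

## 5. Proof of Theorem 2

We now use only a bounded number of labels. Apart from $m$ and $q$, only the rule for discarding candidates changes.

Call two copies *near* if they are copies of vertices at distance at most $2T$ in $H$, possibly the same vertex. Choose $D'=D'(k)$ so that every copy is near at most $D'-k$ others. Put $m=\lceil4D'/\delta_T\rceil\ge R$. Let $q$ be the least power of $2$ with $q\ge4m^2k(n+1)/\delta_T$, and let $L$ be any $m$-element subset of $\mathbb F_q$. Now $N=mq^k\le Cn^{\Delta+1}$.

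Write $\phi(c)=(s_c,f_c)$, and say that an embedded vertex $c$ *takes* the values $f_c(\ell)$, $\ell\in L$. When embedding a copy $a$, discard a candidate $(s,f)$ if

- (i) $s$ is the label of a root, or of an embedded copy near $a$; or
- (ii) for some $\ell\in L$ that is not the label of a parent of $a$, the value $f(\ell)$ is already taken.

Any two copies in the same set $S_b$ are near. So rule (i) keeps the labels distinct on each $S_b$, and in particular on $P(b)$. As before, $W_a=0$ then implies that there are at least $\delta_{t(a)}N_a$ candidates.

Rule (i) discards at most $D'N_a/m\le\delta_TN_a/4$ of them. In rule (ii) there are at most $m^2$ choices of $(s,\ell)$ and at most $mk(n+1)$ taken values. Each combination prescribes $f$ at $|P(a)|+1\le k$ distinct points, leaving $N_a/(mq)$ polynomials. So rule (ii) discards at most
$$m^2k(n+1)N_a/q\le\delta_TN_a/4$$
candidates.

At least $\delta_{t(a)}N_a/2$ candidates remain, so the argument of Section 4 produces a map $\phi$ sending all edges of $J$ to red edges. It is injective: for each copy $a$, the label $s_a$ is not the label of a parent, so by (ii) no earlier vertex takes the value $f_a(s_a)$.

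It remains to show that two copies $a,b$ with adjacent images are adjacent in $J$. Put $z=f_a(s_b)=f_b(s_a)$, and let $c$ be the first vertex of $J$ to take the value $z$. We claim that

$$c=a,\quad\text{or}\quad c\text{ is a parent of }a\text{ with label }s_b.$$

If no parent of $a$ has label $s_b$, then $c=a$ by (ii). Suppose instead that a parent $a'$ has label $s_b$. By (i), no root has label $s_b$, so $a'$ is a copy. Since $\phi(a')\sim\phi(a)$, we have $f_{a'}(s_a)=f_a(s_b)=z$. Every parent of $a'$ is a root or is near $a$, so by (i) none has label $s_a$. Rule (ii), applied to $a'$, now gives $c=a'$. This proves the claim.

By symmetry, $c=b$ or $c$ is a parent of $b$ with label $s_a$. Since $s_a\ne s_b$, either $c=a$ is a parent of $b$, or $c=b$ is a parent of $a$. In both cases $ab\in E(J)$. The images of the copies made in round $k$ therefore form a red copy of $H$ that is induced in $\Gamma$. ∎
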